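# Katrakhov's K-trace problem for elliptic operators with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katrakhov showed that the Poisson equation in a punctured domain has a well-posed boundary value problem in which solutions may have essential singularities. The datum at the puncture is a nonlocal "K-trace". We extend this theorem, in all dimensions, to second-order elliptic operators whose leading coefficients are Lipschitz near the puncture. The lower-order coefficients may be measurable, complex and subcritically singular. No symmetry or analyticity is assumed, and the class of right-hand sides is the largest possible. The main step is a convergent Taylor expansion for solutions of such equations. For $n\ge3$ both results fail for coefficients that are Hölder continuous of every order less than 1.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain containing $0$. Write $x=r\theta$ with $\theta\in\Theta=S^{n-1}$, and put $B_\rho=\{|x|<\rho\}$ and $\Omega_\rho=\Omega\setminus\overline{B_\rho}$. Let $\{Y_{kl}\}_l$ be a real orthonormal basis of the space $\mathcal H_k$ of spherical harmonics of degree $k$. The Fréchet space $A(\Theta)$ consists of all $\psi=\sum\psi_{kl}Y_{kl}$ such that
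$$\|\psi\|_h^2=\sum_{k,l}|\psi_{kl}|^2h^{-2k}<\infty\quad\text{for every }h>0 .$$
We use the same norms for sequences.

Put $\Gamma_k(r)=r^{2-n-k}$ and $e_k=2-n-2k$, except that $\Gamma_0=\ln r$ and $e_0=1$ when $n=2$. Katrakhov's trace of $u=\sum u_{kl}(r)Y_{kl}$ is
$$\sigma_Ku=\lim_{r\to0}\sum_{k,l}\frac{u_{kl}(r)}{\Gamma_k(r)}Y_{kl}.\tag{1}$$
For $n\ge 3$ the sum is $r^{n-2}$ times the integral of $u(r,\cdot)$ against the Poisson kernel. The main theorem on this trace in the monograph of Katrakhov and Sitnik is the following.

**Theorem K** ([K]; [KS, Theorem 5.2.1]). *If $\partial\Omega$ is smooth and $s\ge0$ is even, then $u\mapsto(\Delta u,u|_{\partial\Omega},\sigma_Ku)$ is an isomorphism*
$$M^{s+2}\to M^s\times H^{s+3/2}(\partial\Omega)\times A(\Theta).$$

The Fréchet spaces $M^s$ are defined by applying a one-dimensional transmutation operator to each spherical harmonic component.

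**Other known results.**

- According to [KS], the same method was applied to equations with Bessel operators or a singular potential, to Lobachevsky space, and to domains with corners; see [KK, KS84, KKi]. I rely on [KS] for the description of these papers. The method rests on separation of variables.
- Isolated singularities of unrestricted growth were represented by Schaeffer [S] for analytic coefficients, and by Harvey and Polking [HP] for constant coefficients.
- For smooth coefficients there is an abstract duality between singular solutions and solutions of the adjoint equation [G, Bl]. It does not identify the space of data.
- For non-analytic coefficients, Bers [B55] described the leading term of a solution at a point. Convergent expansions in "formal powers" are known in the plane, through pseudoanalytic functions [B56, Kr]. For radial potentials there are transmutation operators from harmonic functions onto solutions; see [V].

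**What is new.** Theorem 2 proves well-posedness, with the same data space $A(\Theta)$, for general operators with Lipschitz leading coefficients. It rests on Theorem 1, an expansion theorem with Cauchy-type estimates in every dimension. To my knowledge, neither result was known even for $\Delta+q$ in $\mathbb R^3$ with a general $q\in C^\infty$. For $\Delta$ itself we strictly enlarge the spaces of Theorem K (Proposition 9). Proposition 10 shows that the Lipschitz hypothesis is sharp in the Hölder scale.

The tools are classical: asymptotics on a cylinder (Agmon–Nirenberg, Kondrat'ev), convexified Carleman weights [H, KT], Hörmander's duality method with singular weights, and Bergman's orthogonalization by order of vanishing.

## 2. Results

Let $\Omega$ be a bounded Lipschitz domain. Consider an operator and its transpose,
$$Lu=\operatorname{div}(A\nabla u+b_1u)+b_2\cdot\nabla u+qu,\qquad L'v=\operatorname{div}(A\nabla v-b_2v)-b_1\cdot\nabla v+qv .$$
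The matrix $A$ is real, symmetric, measurable, bounded and uniformly elliptic. The coefficients $b_1,b_2,q$ are complex, measurable, and bounded outside every neighbourhood of $0$. In a punctured neighbourhood of $0$ we assume that $A$ is locally Lipschitz and that
$$|A-I|+|x|\big(|\nabla A|+|b_1|+|b_2|\big)+|x|^2|q|\le M|x|^\delta\tag{H}$$
for some $\delta>0$. We may take $\delta\le1/2$.

After a linear change of variables, (H) holds whenever $A$ is Lipschitz near $0$ and the other coefficients are bounded. It also allows Coulomb potentials.

Equations are understood weakly, and all pairings are bilinear. Multiplication by $|x|^{\delta/2-1}$ is compact from $H^1(\Omega)$ to $L^2(\Omega)$. Hence $L:H^1_0(\Omega)\to H^{-1}(\Omega)$ is Fredholm of index zero.

Let $\mathcal S_\rho=\{v\in H^1(B_\rho):L'v=0\}$, with the $H^1$ norm $\|v\|_{B_\rho}$. The symbol $o(\cdot)$ refers to root mean squares over the annuli $\{r<|x|<2r\}$.

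**Theorem 1 (Taylor expansion).** *For every sufficiently small $R>0$ there are constants $C_0,N>1$ and $\kappa\in(0,1)$ with the following properties.*

*(a) For each $(k,l)$ there exists $v\in\mathcal S_R$ with $v=r^kY_{kl}+o(r^k)$. Let $v_{kl}$ be the one minimizing $\int_{B_R}(|\nabla v|^2+R^{-2}|v|^2)$. Then*
$$\|v_{kl}\|_{B_r}\le C_0^{k+1}r^{k-N}\qquad(0<r\le R).\tag{2}$$

*(b) Let $0<\rho\le R$ and $v\in\mathcal S_\rho$. There are unique numbers $c_{kl}(v)$ such that $v-\sum_{k\le m}\sum_lc_{kl}(v)v_{kl}=o(r^m)$ for all $m$. They satisfy*
$$|c_{kl}(v)|\le C_0^{k+1}\rho^{-k-N}\|v\|_{B_\rho},\tag{3}$$
*and $v=\sum c_{kl}(v)v_{kl}$ in $H^1(B_{\kappa\rho})$.*

For $L=\Delta$, orthogonality gives $v_{kl}=r^kY_{kl}$, and $\sum v_{kl}(x)Y_{kl}(\theta)$ is the Poisson kernel. In general this sum replaces the Poisson kernel in the definition of the trace. Some replacement is necessary even for bounded potentials (Example 11).

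**The trace.** Fix such an $R$. Let $\mathcal D$ be the space of $u$ with $u\in H^1(\Omega_\rho)$ and $Lu\in L^2(\Omega_\rho)$ for all small $\rho>0$. No condition is imposed at $0$. Put
$$J(u,v)=vA\nabla u-uA\nabla v+(b_1+b_2)uv,\qquad \Phi_s(u,v)=\int_{|x|=s}J(u,v)\cdot\frac{x}{|x|}\,dS .$$
If $\zeta$ is radial and Lipschitz, and $\zeta u,\zeta v$ are admissible test functions, the product rule gives
$$\langle Lu,\zeta v\rangle-\langle L'v,\zeta u\rangle=-\int\zeta'(s)\Phi_s(u,v)\,ds.\tag{4}$$
So for $u\in\mathcal D$ and $v\in\mathcal S_\rho$, the flux $\Phi_s$ has a continuous representative on $(0,\rho]$, and
$$\Phi_s(u,v)-\Phi_{s'}(u,v)=\int_{s'<|x|<s}v\,Lu .\tag{5}$$
When the limits exist, define
$$(\sigma u)_{kl}=\frac1{e_k}\lim_{s\to0}\Phi_s(u,v_{kl}),\qquad m_{kl}(f;\rho)=\frac1{e_k}\lim_{\varepsilon\to0}\int_{\varepsilon<|x|<\rho}f\,v_{kl}.$$

**The spaces.** Put $K=2C_0$. Since $\dim\mathcal H_k$ grows polynomially, (2) gives
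$$\sum_{k,l}\|v_{kl}\|_{B_\rho}^2(K\rho)^{-2k}\le C\rho^{-2N}.\tag{6}$$
Let $\mathcal Y$ be the space of $f$ for which all $m_{kl}(f;\rho)$ exist and the seminorms
$$\|f\|_{L^2(\Omega_\rho)}+\|m(f;\rho)\|_{K\rho}\quad(0<\rho<R),\qquad \sup_{0<\rho<R}|m_{kl}(f;\rho)|$$
are finite. By (6), a seminorm of the first kind is dominated by any one with smaller $\rho$. Completeness is immediate, so $\mathcal Y$ is a Fréchet space. By (6) it contains $L^2(\Omega)$.

Let $\mathcal X=\{u\in\mathcal D:Lu\in\mathcal Y\}$. Its topology is given by the seminorms $\|u\|_{H^1(\Omega_\rho)}$ and the seminorms of $Lu$ in $\mathcal Y$.

**Theorem 2 (the K-trace problem).**

*(a) A function $u\in\mathcal D$ has a trace $\sigma u\in A(\Theta)$ if and only if $Lu\in\mathcal Y$.*

*(b) The map*
$$\Lambda:\mathcal X\to\mathcal Y\times H^{1/2}(\partial\Omega)\times A(\Theta),\qquad \Lambda u=(Lu,\ u|_{\partial\Omega},\ \sigma u),$$
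*is a topological isomorphism if and only if $Lw=0$ has no nonzero solution in $H^1_0(\Omega)$.*

*(c) In that case there are $C$ and $K_1>1$ such that $\Lambda u=(f,g,\psi)$ implies, for $0<\rho<R/K_1$,*
$$\|u\|_{H^1(\Omega_{K_1\rho})}\le C\Big(\|f\|_{L^2(\Omega_\rho)}+\|g\|_{H^{1/2}}+\rho^{-N}\|\psi+m(f;\rho)\|_{K\rho}\Big).\tag{7}$$

Part (a) says that $\mathcal X$ and $\mathcal Y$ cannot be enlarged. The condition in (b) is unique solvability of the ordinary Dirichlet problem.

**Corollary 3 (isolated singularities).** *Let $u$ be an $H^1_{\rm loc}$ solution of $Lu=0$ in a punctured neighbourhood of $0$, and let $\Omega$ be a small ball centred at $0$. Then $\psi=\sigma u\in A(\Theta)$, every element of $A(\Theta)$ occurs, and:*

1. *$u$ extends to an $H^1$ solution across $0$ if and only if $\psi=0$.*
2. *$\|u\|_{H^1(\Omega_r)}$ grows at most like a power of $1/r$ if and only if $\psi$ is a finite sum. If its top component is $0\neq Y\in\mathcal H_k$, then $u=\Gamma_k(r)(Y+o(1))$.*
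3. *For $a>0$, $\log^+\|u\|_{H^1(\Omega_r)}=O(r^{-a})$ as $r\to0$ if and only if $\log^+\|\psi\|_h=O(h^{-a})$ as $h\to0$.*

## 3. Leading terms

In Sections 3–5 we dilate so that $R=1$. This replaces $M$ by $MR^\delta$. Undoing the dilation changes only the constants in Theorem 1. Constants $C$ never depend on $k,m,\tau,r,\rho$.

Put $r=e^{-t}$, $\gamma=(n-2)/2$, $\nu_k=k+\gamma$ and $\Sigma=\{\pm\nu_k:k\ge0\}$. To a function $v$ associate $V=r^\gamma v$ on the cylinder $\mathcal C=\mathbb R\times\Theta$, which carries the product metric. The form $-\langle Lu,v\rangle$ becomes
$$\int_{\mathcal C}\mathcal A\nabla U\cdot\nabla V+\gamma^2UV+U\beta_1\cdot\nabla V+V\beta_2\cdot\nabla U+\beta_0UV .$$
Here $\mathcal A$ is real and symmetric. By (H), the quantities $\mathcal A-I$, $\nabla\mathcal A$ and $\beta_j$ are $O(R^\delta e^{-\delta t})$ for $t\ge-1$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Put $\chi_T(t)=\chi(t-T)$. Multiply $\mathcal A-I$ and the $\beta_j$ by $\chi_{-1}$. We obtain mutually transposed operators $\mathcal L,\mathcal L'$ on all of $\mathcal C$, which represent $L,L'$ on $t>0$. Their coefficients satisfy
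$$|\mathcal A-I|+|\nabla\mathcal A|+\sum_j|\beta_j|\le\eta\mu^2,\qquad \mu(t)=\frac1{\cosh(\delta t/2)},\tag{8}$$
where $\eta=O(R^\delta)$ is as small as we wish.

Let $E^{\pm1}_\lambda=e^{-\lambda t}H^{\pm1}(\mathcal C)$. Write $V=O[\lambda]$ if $\chi_TV\in E^1_\lambda$ for large $T$. Let $\mathcal L_0=\partial_t^2+\Delta_\Theta-\gamma^2$. We use two facts.

- The operators $\mathcal L-\mathcal L_0$ and $\mathcal R=\mathcal L'-\mathcal L_0$ map $E^1_\lambda$ to $E^{-1}_{\lambda+\delta}$ with norm at most $C(1+|\lambda|)^2$. Their values are supported in $t\ge-1$.
- For $\lambda\notin\Sigma$, the map $\mathcal L_0:E^1_\lambda\to E^{-1}_\lambda$ is an isomorphism. Indeed, after conjugation its Fourier symbol on $\mathcal H_k$ is $(i\xi-\lambda)^2-\nu_k^2$, whose modulus is comparable to $1+\xi^2+k^2$.

**Lemma 4.** *Let $V$ solve $\mathcal LV=0$ or $\mathcal L'V=0$ for large $t$, and let $V=O[\lambda]$ for some $\lambda$. Put $\nu=\sup\{\lambda:V=O[\lambda]\}$. If $\nu<\infty$, then $\nu=\pm\nu_k$ for some $k$, and $V=H+O[\nu+\delta/2]$ with $H\ne0$. Here $H=e^{-\nu t}Y$ with $Y\in\mathcal H_k$, except that $H=a+bt$ when $\nu=0$.*

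*Proof.* Take $\lambda<\nu<\lambda'\le\lambda+\delta$ with $\lambda,\lambda'\notin\Sigma$. By the first fact, $\mathcal L_0(\chi_TV)\in E^{-1}_{\lambda'}$. By the second, it equals $\mathcal L_0W$ for some $W\in E^1_{\lambda'}$.

The difference $H=\chi_TV-W$ is nonzero, solves $\mathcal L_0H=0$, and lies in $E^1_\lambda+E^1_{\lambda'}$. Its components solve $y''=\nu_k^2y$, and only exponents in $\Sigma\cap(\lambda,\lambda')$ can occur. Since $\lambda,\lambda'$ may be arbitrarily close to $\nu$, we get $\nu\in\Sigma$. Now take $\lambda=\nu-\delta/2$ and $\lambda'=\nu+\delta/2$. ∎

Let $v\in\mathcal S_\rho$. Then $V=O[\lambda]$ for all $\lambda<0$. When $n=2$, finiteness of $\int|\nabla v|^2$ excludes the term $bt$. So either $\nu=\infty$, or $v=r^k(Y+o(1))$ for some $k$ and some $0\ne Y\in\mathcal H_k$.

Let $\mathcal S^k_\rho$ be the set of $v\in\mathcal S_\rho$ with $\nu\ge\nu_k$. Define $j_k:\mathcal S^k_\rho\to\mathcal H_k$ by
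$$V=e^{-\nu_kt}j_kv+O[\nu_k+\delta/2].$$
Then $\mathcal S^0_\rho=\mathcal S_\rho$, and $\ker j_k=\mathcal S^{k+1}_\rho=\{v\in\mathcal S_\rho:v=o(r^k)\}$.

**Lemma 5.** *Each $\mathcal S^k_\rho$ is closed in $\mathcal S_\rho$, and $j_k$ is continuous.*

*Proof.* Suppose $\mathcal S^k_\rho$ is closed, and let $\rho=e^{-T}$. The map
$$v\mapsto\big(j_kv,\ \chi_T(V-e^{-\nu_kt}j_kv)\big)\in\mathcal H_k\times E^1_{\nu_k+\delta/2}$$
has closed graph. Hence $j_k$ is continuous and its kernel is closed. Induct on $k$. ∎

Lemmas 4 and 5 do not use the bound on $\nabla A$.

We will also use that $\|v\|_{B_r}\le C\|V\|_{H^1(t>\log(1/r))}$ for $r\le1$. An $H^1$ function that solves the equation off the origin solves it across the origin, because a point has zero capacity.

## 4. A Carleman estimate

Put $p(t)=(2\delta)^{-1}\log(1+e^{-\delta t})$ and $\varphi=\tau(\pm t+p(t))$. For both signs,
$$\tfrac\tau2\le|\varphi'|\le\tfrac{3\tau}2,\qquad\varphi''=\tfrac{\delta}{8}\tau\mu^2,\qquad|\varphi'''|+|\varphi''''|\le C\tau\mu^2 .$$
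The function $p$ is bounded on $t\ge-1$. This is why all losses below are only exponential in $\tau$.

**Lemma 6.** *If $\eta$ is small, there is $\tau_0\ge1$ such that for $\tau\ge\tau_0$ and $w\in H^1(\mathcal C)$,*
$$\|\mu w\|_{H^1}\le C\tau^{1/2}\|e^\varphi\mathcal Le^{-\varphi}w\|_{H^{-1}}.$$
*The same holds for $\mathcal L'$.*

*Proof.* Unmarked norms are $L^2$ norms. Let $\|w\|_{1,\tau}^2=\|\nabla w\|^2+\tau^2\|w\|^2$, and let $\|\cdot\|_{-1,\tau}$ be the dual norm. Put
$$P=\operatorname{div}\mathcal A\nabla-\gamma^2,\qquad P_\varphi=e^\varphi Pe^{-\varphi},\qquad Z=\mathcal A\nabla\varphi .$$

*Step 1: an $L^2$ estimate.* Let $w\in C_c^\infty(\mathcal C)$ be real. Then $P_\varphi w=Sw-Qw+(\varphi''-\operatorname{div}Z)w$, where
$$Sw=Pw+(Z\cdot\nabla\varphi)w,\qquad Qw=2Z\cdot\nabla w+\varphi''w .$$
By (8), $\nabla Z=\varphi''\,dt\otimes\partial_t+O(\eta\tau\mu^2)$. In particular, $\varphi''-\operatorname{div}Z=O(\eta\tau\mu^2)$.

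Let $\mathcal E=\eta(\tau\|\mu\nabla w\|^2+\tau^3\|\mu w\|^2)$. Rellich's identity gives
$$\begin{aligned}2\int\operatorname{div}(\mathcal A\nabla w)\,Z\cdot\nabla w&=\int(\operatorname{div}Z)\,\mathcal A\nabla w\cdot\nabla w+(\nabla_Z\mathcal A)\nabla w\cdot\nabla w-2(\nabla_{\mathcal A\nabla w}Z)\cdot\nabla w\\&=\int\varphi''(|\nabla w|^2-2w_t^2)+O(\mathcal E).\end{aligned}$$
Integration by parts also gives
$$\int\operatorname{div}(\mathcal A\nabla w)\,\varphi''w=-\int\varphi''|\nabla w|^2+\tfrac12\int\varphi''''w^2+O(\mathcal E),$$
$$\int(Z\cdot\nabla\varphi-\gamma^2)\,w\,Qw=-2\int\varphi'^2\varphi''w^2+O(\mathcal E).$$
Adding the three identities, we find, for large $\tau$,
$$-2\langle Sw,Qw\rangle=4\int\varphi''(w_t^2+\varphi'^2w^2)-\int\varphi''''w^2+O(\mathcal E)\ge c\tau^3\|\mu w\|^2-C\mathcal E .$$
Testing $Sw$ against $\mu^2w$ gives
$$\|\mu\nabla w\|^2\le C(\tau^2\|\mu w\|^2+\tau^{-2}\|Sw\|^2).$$
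Hence $\mathcal E\le C\eta(\tau^3\|\mu w\|^2+\|Sw\|^2)$. Now use $\|Sw-Qw\|^2\ge\|Sw\|^2-2\langle Sw,Qw\rangle$. For small $\eta$ we absorb $\mathcal E$ and the term $(\varphi''-\operatorname{div}Z)w$, and obtain
$$\tau^{1/2}\|\mu w\|_{1,\tau}\le C\|P_\varphi w\|.\tag{9}$$
Since $P$ is real, (9) extends by density to complex $w\in H^2(\mathcal C)$.

*Step 2: passage to $H^{-1}$.* Let $w\in H^1$. For a large constant $C_1$, the Lax–Milgram lemma gives $z\in H^1$ with
$$(P_\varphi-C_1\tau^2)z=P_\varphi w,\qquad\|z\|_{1,\tau}\le C\|P_\varphi w\|_{-1,\tau}.$$
Then $P_\varphi(w-z)=-C_1\tau^2z\in L^2$. As $\mathcal A$ is Lipschitz, $w-z\in H^2$. Applying (9) to $w-z$ gives
$$\|\mu w\|_{1,\tau}\le C\tau^{3/2}\|z\|+C\|z\|_{1,\tau}\le C\tau^{1/2}\|P_\varphi w\|_{-1,\tau}.$$
By (8), $\|e^\varphi(\mathcal L-P)e^{-\varphi}w\|_{-1,\tau}\le C\tau^{-1}\|\mu w\|_{1,\tau}$, and likewise for $\mathcal L'$. This term is absorbed for large $\tau$. ∎

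**Lemma 7.** *Let $\tau\ge\tau_0$.*

*(i) If $V\in E^1_\tau$ is supported in $t\ge0$, then $\|V\|_{E^1_{\tau-\delta/2}}\le C^\tau\|\mathcal L'V\|_{E^{-1}_\tau}$.*

*(ii) If $F\in E^{-1}_{\tau+\delta/2}$ is supported in $t\ge-1$, there is $W$ with $\mathcal L'W=F$ and*
$$\|e^{\tau t}W\|_{H^1(t>0)}\le C^\tau\|F\|_{E^{-1}_{\tau+\delta/2}} .$$

*Proof.* On $t\ge-1$, the functions $e^{\pm\tau p}$ and their first derivatives are at most $C^\tau$, and $\mu\asymp e^{-\delta t/2}$. So (i) is Lemma 6 for $\mathcal L'$, with the plus sign and $w=e^\varphi V$.

For (ii), take the minus sign. By Lemma 6,
$$|\langle e^{-\varphi}F,w\rangle|\le C\tau^{1/2}\|\mu^{-1}e^{-\varphi}F\|_{H^{-1}}\,\|e^\varphi\mathcal Le^{-\varphi}w\|_{H^{-1}} .$$
The Hahn–Banach theorem gives $z\in H^1$ with $\|z\|_{H^1}\le C^\tau\|F\|_{E^{-1}_{\tau+\delta/2}}$ and
$$\langle e^\varphi\mathcal Le^{-\varphi}w,z\rangle=\langle e^{-\varphi}F,w\rangle\quad\text{for all }w\in H^1 .$$
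Take $W=e^\varphi z$. ∎

## 5. Proof of Theorem 1

**Lemma 8.** *There are constants $C,N$ such that the following hold for $0<r\le\rho\le1$.*

*(i) If $v\in\mathcal S^k_\rho$, then $\|v\|_{B_r}\le C^{k+1}r^{k-N}\rho^{-k-N}\|v\|_{B_\rho}$.*

*(ii) If $v\in\mathcal S^k_1$, then $\|j_kv\|_{L^2(\Theta)}\le C^{k+1}\|v\|_{B_1}$.*

*(iii) For $Y\in\mathcal H_k$ there is $v\in\mathcal S^k_1$ with $j_kv=Y$ and $\|v\|_{B_1}\le C^{k+1}\|Y\|_{L^2(\Theta)}$.*

*(iv) For $v\in\mathcal S_\rho$ and $m\ge0$ there is $\tilde v\in\mathcal S_1$ with $v-\tilde v\in\mathcal S^{m+1}_\rho$ and $\|\tilde v\|_{B_1}\le C^{m+1}\rho^{-m-N}\|v\|_{B_\rho}$.*

*Proof.* Let $\rho=e^{-T}$ and $v\in\mathcal S_\rho$. The commutator term $F_T=\mathcal L'(\chi_TV)$ is supported in $T\le t\le T+1$. Its $H^{-1}$ norm is at most $C\|V\|_{H^1(T<t<T+1)}\le C\rho^{-1}\|v\|_{B_\rho}$. Therefore
$$\|F_T\|_{E^{-1}_\lambda}\le C^{\lambda+1}\rho^{-\lambda-1}\|v\|_{B_\rho}\qquad(\lambda\ge0).\tag{10}$$
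Fix $N\ge\tau_0+\gamma+3$.

(i) The claim is trivial if $k\le N$ or $r\ge\rho/e$. For $k>N$, apply Lemma 7(i) with $\tau=\nu_k-\delta/4$ and use (10):
$$\|\chi_TV\|_{E^1_{\nu_k-3\delta/4}}\le C^{k}\rho^{-k-N}\|v\|_{B_\rho}.\tag{11}$$
Restrict to $t>\log(1/r)\ge T+1$, and note that $\nu_k-3\delta/4\ge k-1$.

(ii) For $k\le N$ use Lemma 5. For $k>N$, put $F=\mathcal L_0(\chi V)=F_0-\mathcal R(\chi V)$. This is supported in $t\ge0$. By (10) and (11),
$$\|F\|_{E^{-1}_{\nu_k+\delta/4}}\le C^k\|v\|_{B_1}.$$
Write $\chi V=\chi e^{-\nu_kt}j_kv+W$ with $W\in E^1_{\nu_k+\delta/2}$. Pair $F$ with $e^{\nu_kt}Y$, where $Y\in\mathcal H_k$. Integration by parts shows that $W$ contributes nothing. Hence
$$\langle F,e^{\nu_kt}Y\rangle=\int(\chi''-2\nu_k\chi')\,dt\int_\Theta(j_kv)Y=-2\nu_k\int_\Theta(j_kv)Y .$$
The left side is at most $C^k\|v\|_{B_1}\|Y\|$ in modulus, which proves (ii).

(iii) Let $H=\chi_{-1}e^{-\nu_kt}Y$ and $F=\mathcal RH$. Then $\mathcal L'H=F$ on $t>0$, and $\|F\|_{E^{-1}_{\nu_k+3\delta/4}}\le C^{k+1}\|Y\|$. If $k>N$, take $W$ from Lemma 7(ii) with $\tau=\nu_k+\delta/4$. Then $V=H-W$ has the required properties.

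For the finitely many $k\le N$, only existence is needed. Replace $H$ by $H-W_1$, where $W_1=\mathcal L_0^{-1}F\in E^1_\lambda$ and $\lambda=\nu_k+3\delta/4$. The leading term is unchanged. The new residual $-\mathcal RW_1$ is supported in $t\ge-1$, so it lies in $E^{-1}_{\lambda'}$ for all $\lambda'\le\lambda+\delta$. Repeat with exponents outside $\Sigma$, gaining at least $\delta/2$ each time. After finitely many steps Lemma 7(ii) applies with some $\tau>\nu_k$.

(iv) Apply Lemma 7(ii) to $F_T$ with $\tau=\tau_0+\nu_{m+1}$, and put $\tilde V=\chi_TV-W$. Then $\tilde v\in\mathcal S_1$, and $V-\tilde V=W=O[\tau]$ for large $t$. The bound follows from (10). ∎

*Proof of Theorem 1.* By Lemma 5 we can form the orthogonal complements
$$\mathcal F_k=\mathcal S^k_1\ominus\mathcal S^{k+1}_1$$
in $H^1(B_1)$. They are mutually orthogonal. By Lemma 8(iii), $j_k:\mathcal F_k\to\mathcal H_k$ is bijective. The minimizer $v_{kl}$ is the element of $\mathcal F_k$ with $j_kv_{kl}=Y_{kl}$. Parts (iii) and (i) of Lemma 8 give (2).

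Let $v\in\mathcal S_\rho$. Subtracting leading terms one after another determines the $c_{kl}(v)$ uniquely. They depend only on the germ of $v$ at $0$.

Fix $m$ and take $\tilde v$ from Lemma 8(iv). Then
$$\tilde v-\sum_{k\le m}\sum_lc_{kl}(v)v_{kl}\in\mathcal S^{m+1}_1 .$$
Therefore $\sum_lc_{ml}(v)v_{ml}$ is the orthogonal projection of $\tilde v$ onto $\mathcal F_m$, and its norm is at most $\|\tilde v\|_{B_1}$. Applying Lemma 8(ii) to this projection gives (3).

By (2) and (3), the series $\sum c_{kl}(v)v_{kl}$ converges absolutely in $H^1(B_{\rho'})$, where $\rho'=\rho/(2C_0^2)$. By Lemma 5, the difference between $v$ and the sum lies in $\mathcal S^k_{\rho'}$ for every $k$. Letting $k\to\infty$ in Lemma 8(i) shows that this difference vanishes on $B_{\rho'/(2C)}$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

We return to the original variables.

**Part (a) and continuity of $\Lambda$.** Let $u\in\mathcal D$ and $v\in\mathcal S_\rho$. Average (5), with $s=\rho$, over $s'\in(\rho/2,\rho)$. This gives
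$$|\Phi_\rho(u,v)|\le C\rho^{-2}\big(\|u\|_{H^1(\Omega_{\rho/2})}+\|Lu\|_{L^2(\Omega_{\rho/2})}\big)\|v\|_{B_\rho}.\tag{12}$$
Put $\alpha_{kl}(u;\rho)=\Phi_\rho(u,v_{kl})/e_k$. By (6),
$$\|\alpha(u;\rho)\|_{K\rho}\le C\rho^{-N-2}\big(\|u\|_{H^1(\Omega_{\rho/2})}+\|Lu\|_{L^2(\Omega_{\rho/2})}\big).\tag{13}$$
By (5), the limit $(\sigma u)_{kl}$ exists if and only if $m_{kl}(Lu;\rho)$ does, and then
$$\alpha(u;\rho)=\sigma u+m(Lu;\rho).\tag{14}$$
Part (a) and the continuity of $\Lambda$ follow from (13) and (14).

**Necessity in (b).** If $w\in H^1(\Omega)$ and $Lw\in L^2(\Omega)$, we may take $\zeta=1$ near $0$ in (4). This gives
$$\Phi_s(w,v)=\int_{B_s}v\,Lw\qquad(v\in\mathcal S_R),\tag{15}$$
so $\sigma w=0$. In particular, every $H^1_0$ solution of $Lw=0$ lies in $\ker\Lambda$.

From now on assume there is no such nonzero solution. Then $L$ and $L'$ have bounded inverses $G,G':H^{-1}(\Omega)\to H^1_0(\Omega)$. Subtracting the $H^1$ solution of $Lw=0$, $w|_{\partial\Omega}=g$, we may assume $g=0$.

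**Multipoles.** For $r<R$, extend $c_{kl}$ from $\mathcal S_r$ to $H^1(B_r)$ with the same norm. This defines an element $D\in H^{-1}(\Omega)$ supported in $\overline{B_r}$. Put $u_{kl}=e_kGD$ on $\Omega_r$. If $F\in L^2(\Omega)$ vanishes in $B_r$, then
$$\int u_{kl}F=e_k\langle D,G'F\rangle=e_k\,c_{kl}(G'F).\tag{16}$$
So the definitions for different $r$ agree. We obtain a solution of $Lu_{kl}=0$ in $\Omega\setminus\{0\}$ that vanishes on $\partial\Omega$. By (3),
$$\|u_{kl}\|_{H^1(\Omega_r)}\le C^{k+1}r^{-k-N}.\tag{17}$$
Apply (4) to $GD$ and $v\in\mathcal S_R$, with $\zeta=1$ on $B_r$ and $\zeta=0$ outside $B_R$. This gives
$$\Phi_s(u_{kl},v)=e_kc_{kl}(v),\qquad\text{and hence}\qquad\sigma u_{kl}=Y_{kl}.\tag{18}$$
Choose $K_1\ge1/\kappa$ large. By (17) and the Cauchy–Schwarz inequality, every sequence $\alpha$ satisfies
$$\sum_{k,l}|\alpha_{kl}|\,\|u_{kl}\|_{H^1(\Omega_{K_1\rho})}\le C\rho^{-N}\|\alpha\|_{K\rho}\qquad(\rho<R/K_1).\tag{19}$$

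**Uniqueness and the estimate.** Let $\Lambda u=(f,0,\psi)$. Take $F\in L^2(\Omega)$ vanishing in $B_{K_1\rho}$, and put $v=G'F$. Letting $\zeta$ tend to the indicator of $\Omega_\rho$ in (4), we get
$$\int uF=\int_{\Omega_\rho}fv+\Phi_\rho(u,v).$$
By Theorem 1, $v=\sum c_{kl}(v)v_{kl}$ in $H^1(B_\rho)$. By (12) and (16),
$$\Phi_\rho(u,v)=\sum_{k,l}\alpha_{kl}(u;\rho)\int u_{kl}F .$$
Since $F$ is arbitrary, (14) yields the solution formula
$$u=G(\mathbf 1_{\Omega_\rho}f)+\sum_{k,l}\big(\psi_{kl}+m_{kl}(f;\rho)\big)u_{kl}\qquad\text{on }\Omega_{K_1\rho}.\tag{20}$$
Together with (19), this proves (7) and the injectivity of $\Lambda$.

**Existence.** Let $f\in\mathcal Y$ and $\psi\in A(\Theta)$. Denote the right side of (20) by $u^\rho$. The series converges by (19).

For $\rho'<\rho$, put $f_1=\mathbf 1_{\{\rho'<|x|<\rho\}}f$. On $\Omega_{K_1\rho}$,
$$u^{\rho'}-u^\rho=Gf_1-\sum_{k,l}e_k^{-1}\Big(\int f_1v_{kl}\Big)u_{kl}.$$
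Test this against $F$ as above. By (16) the result is $\int f_1\big(v-\sum c_{kl}(v)v_{kl}\big)$, which is zero by Theorem 1.

So the $u^\rho$ define a single function $u\in\mathcal D$, with $Lu=f$ and $u|_{\partial\Omega}=0$. For $K_1\rho<s<R$, formulas (15) and (18) give
$$\Phi_s(u,v_{kl})=\int_{\rho<|x|<s}fv_{kl}+e_k\big(\psi_{kl}+m_{kl}(f;\rho)\big)=e_k\big(\psi_{kl}+m_{kl}(f;s)\big).$$
The last expression does not involve $\rho$. Letting $s\to0$ gives $\sigma u=\psi$. Thus $\Lambda$ is onto, and $\Lambda^{-1}$ is continuous by (7). This proves Theorem 2. ∎

**Proof of Corollary 3.** On a small ball the Dirichlet form of $L$ is coercive. The preceding proof remains valid if $R$ is decreased and the $v_{kl}$ are kept. So Theorem 2 applies with $f=0$, and
$$u=w+\sum\psi_{kl}u_{kl},\qquad w\in H^1(\Omega),\quad Lw=0 .$$
This and (15) give the opening assertions and item 1. Item 3 follows from (7) and (13).

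If $\psi$ is a finite sum, then (17) gives power growth. Conversely, suppose $u$ has power growth and is not in $H^1$. By Lemma 4, $u$ has a leading term $\Gamma_k(r)Y$ with $0\ne Y\in\mathcal H_k$.

On the cylinder, the flux is $\int_\Theta(UV_t-VU_t)\,d\theta$ plus terms with coefficients $O(e^{-\delta t})$. It is constant in $t$. Take $v=v_{jl}$, average over $T<t<T+1$, and let $T\to\infty$. By Lemma 4 the limit is $0$ for $j>k$, and $e_k\int_\Theta YY_{kl}$ for $j=k$. So $\psi$ is a finite sum with top component $Y$. ∎

## 7. Comparison with Theorem K, and sharpness

**Proposition 9.** *Let $L=\Delta$, let $\partial\Omega$ be smooth, and let $s\ge0$ be even. Then $M^{s+2}\subset\mathcal X$, $\sigma=\sigma_K$ on $M^{s+2}$, and $M^s\subsetneq\mathcal Y$.*

*Proof.* We use the following facts from [KS, §§2.1, 5.1].

- We have $M^{s+2}\subset M^2$, and convergence in $M^2$ implies $H^2$ convergence away from $0$.
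- The space $M^2$ is the closure of a space $\mathcal T$ of functions with finitely many harmonic components near $0$. The trace $\sigma_K$ is defined by (1) on $\mathcal T$ and extends continuously to a map $M^2\to A(\Theta)$.
- Let $u\in\mathcal T$, $\nu=\nu_k$ and $y=\zeta r^{-k}u_{kl}(r)$, where $u_{kl}(r)$ is the harmonic component as in (1) and $\zeta$ is a fixed radial cutoff. Then
$$y''+\frac{2\nu+1}ry'=c_\nu r^{-\nu-1/2}\Big(z(r)+\frac1r\int_r^\infty z(\xi)P'_{\nu-1/2}(\xi/r)\,d\xi\Big).$$
Here $P_{\nu-1/2}$ is the Legendre function, $z$ is supported in a fixed bounded interval, and $\|z\|_{L^2}$ is bounded by a continuous seminorm of $u$ in $M^2$.

For $x\ge1$ we have $|P'_{\nu-1/2}(x)|\le C_\nu x^{\nu-3/2}(1+\log x)$. Fubini's theorem then gives
$$\int_0^\infty|(r^{2\nu+1}y')'|\,dr\le C_\nu\int\xi^{\nu+1/2}|z(\xi)|\,d\xi\le C_\nu\|z\|_{L^2}.$$
Near $0$, $r^{2\nu+1}y'=\Phi_r(u,r^kY_{kl})$. By density, for every $u\in M^2$ this flux has bounded variation near $0$, and its limit depends continuously on $u$.

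On $\mathcal T$, l'Hôpital's rule gives $\sigma u=\sigma_Ku$. Hence the same holds on $M^2$. Theorem 2(a) now gives $M^2\subset\mathcal X$, and Theorem K gives $M^s=\Delta M^{s+2}\subset\mathcal Y$.

Finally, the radial function $f=r^{-n}\sin(1/r)$ lies in $\mathcal Y$. Its integral near $0$ converges only conditionally, so the flux of a solution of $\Delta u=f$ has unbounded variation. Hence $f\notin M^s$. ∎

So for Katrakhov's data Theorem 2 returns his solution, now unique in a larger class. We do not construct analogues of the finer scale $M^s$ for rough operators.

For the next result we use Mandache's theorem [M], which improves an example of Miller [Mi]: *in $\mathbb R^3$ there is an elliptic equation $\operatorname{div}(A\nabla v)=0$, with $A$ real, symmetric and Hölder continuous of every order less than 1, that has a nonzero solution vanishing in a half-space.*

**Proposition 10.** *Let $n\ge3$. There is an elliptic operator $L=\operatorname{div}A\nabla$ on the unit ball, with $A(0)=I$ and $A\in C^\alpha$ for all $\alpha<1$, that has the following property. For every $R$ and every choice of solutions $v_{kl}=r^kY_{kl}+o(r^k)$ in $\mathcal S_R$, the conclusion of Theorem 1(b) fails. So does the conclusion of Theorem 2, for every choice of the constants.*

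*Proof.* Take Mandache's example, adding dummy variables if $n>3$. Choose a point of $\operatorname{supp}v$ on the boundary of a ball in which $v=0$. Move it to the origin, and normalize $A(0)=I$ by a linear change of variables.

Lemmas 4 and 5 apply. A leading term of $v$ would vanish on a hemisphere, which is impossible. So $v\in\mathcal S^k_\rho$ for all $k$, although $v$ vanishes in no neighbourhood of $0$. This contradicts Theorem 1(b).

Suppose the conclusion of Theorem 2 held. Fix a small $\rho$, and put $h=K\rho$ and $\omega=\{\rho/4<|x|<\rho/2\}$. For $f\in L^2(\omega)$, the function $Gf$ has zero trace by (15). By part (a), $\|m(f;\rho)\|_h<\infty$. By the closed graph theorem, $f\mapsto m(f;\rho)$ is bounded from $L^2(\omega)$ to the sequence space with norm $\|\cdot\|_h$.

By (15), $\int fv=\Phi_s(Gf,v)$ for $s>\rho$. Averaging over $s\in(K_1\rho,R)$ and using (7) gives
$$\Big|\int fv\Big|\le C_\rho\|m(f;\rho)\|_h .$$
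By the Hahn–Banach and Riesz theorems, $v$ lies in the range of the transpose of $f\mapsto m(f;\rho)$. That is, $v=\sum a_{kl}v_{kl}$ with convergence in $L^2(\omega)$.

Interior estimates, the maximum principle and Caccioppoli's inequality upgrade this to convergence in $H^1(B_{\rho/4})$. By Lemma 5 we may apply $j_0,j_1,\dots$ in turn, and we find that all $a_{kl}=0$. So $v=0$ near $0$, a contradiction. ∎

One also cannot take $\delta=0$ in (H). For $\Delta-|x|^{-2}$, the spherical mean of a solution is a combination of $r^{-\gamma\pm\sqrt{\gamma^2+1}}$. So no solution equals $1+o(1)$.

**Example 11 (the trace must depend on $L$).** Let $Y=Y_{31}$ and $L=\Delta+Y(x/|x|)$. The potential is bounded. By Corollary 3 there is a solution $u=r^{-n-1}(Y+o(1))$ near $0$.

The function $\bar u(r)=\int_\Theta u\,d\theta$ satisfies
$$(r^{n-1}\bar u')'=-r^{n-1}\int_\Theta Yu\,d\theta=-r^{-2}(1+o(1)).$$
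Hence $\bar u\sim-r^{1-n}/(n-1)$, and $|\bar u/\Gamma_0|\to\infty$. The limit (1) therefore does not exist for this pole, whereas $\sigma u=Y$.
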